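\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bi}{\bm{\imath}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Common-Message Broadcast Channels with Full Feedback: The Exact Second-Order Coding Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order coding rate of fixed-length codes with full feedback on every common-message discrete memoryless broadcast channel, for any number of users and any error probability. The rate is given by a stochastic control problem, which we solve in closed form for several classes of channels. For the two-user class of Trillingsgaard, Yang, Durisi, and Popovski, the second-order term is $-\sqrt{nV}Q^{-1}(2\epsilon)$. Their converse requires all input letters to have the same information variance, and we remove this hypothesis. We also show that the remainder lies between $-O(\log n)$ and $O(n^{1/3})$, that it is $O(\log n)$ if no letter has zero variance, and that the order $n^{1/3}$ can occur otherwise. For a single user, our converse shows that timid/bold coding is second-order optimal, which answers a question of Wagner, Shende, and Altu\u{g}.
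\end{abstract}

\begin{IEEEkeywords}
Common-message broadcast channel, feedback, second-order coding rate, channel dispersion, stochastic control.
\end{IEEEkeywords}

\section{Introduction}
We study the transmission of one message to $K$ users over a common-message discrete memoryless broadcast channel (CM-DMBC) whose encoder observes all past outputs. With or without feedback, the capacity is
\begin{equation}
C=\max_P\min_k I(P,W_k),
\end{equation}
where $W_k$ is the channel to user $k$. Our subject is the largest size $M^*(n,\epsilon)$ of a feedback code of blocklength $n$ for which each user errs with probability at most $\epsilon$.

Without feedback this is a compound channel, whose dispersion was studied by Polyanskiy \cite{Pol}. With feedback, Trillingsgaard, Yang, Durisi, and Popovski \cite{TYDP} treated two users with conditionally independent outputs. They assumed a unique capacity-achieving input distribution (CAID) $P^*$ of full support, positive information variances, and individual capacities larger than $C$. For $\epsilon<1/2$ they proved
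\begin{equation}\label{eq:old}
\log M^*(n,\epsilon)\ge nC-\sqrt{nV}Q^{-1}(2\epsilon)-O(n^{1/3}\log n).
\end{equation}
Here $V=\sum_xP^*(x)\nu(x)$, and $\nu(x)$ is the variance, given the input $x$, of a weighted sum of the two information densities. Their converse matches \eqref{eq:old} to second order if $\nu$ is constant \cite[Th.~4]{TYDP}. Otherwise it gives only $nC+O(\sqrt n)$ \cite[Th.~5]{TYDP}.

A gap also remains for a single user. Feedback does not change the second-order term of weakly input-symmetric channels \cite{PPV}, or of channels with constant $\nu$ \cite{AW}. Wagner, Shende, and Altu\u{g} \cite{WSA}, using a technique of Fong and Tan \cite{FT}, extended this to all channels whose CAIDs share one positive variance. When the variances differ, they showed that feedback helps. Their \emph{timid/bold} scheme, based on a control problem solved by McNamara \cite{McN}, switches between the CAIDs of least and greatest variance. Their converse involves the extreme variances of single letters instead, and they left the optimality of the scheme open. We know of no later work that closes either gap.

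\subsubsection*{Contributions}
\begin{itemize}
\item We characterize the second-order rate of every CM-DMBC with feedback (Theorem~\ref{thm:general}). The outputs may be correlated, the CAID need not be unique or of full support, and $K$ and $\epsilon$ are arbitrary. Corollary~\ref{cor:explicit} gives closed forms. Its case $K=1$ is the converse missing from \cite{WSA}.
\item For a $K$-user class that contains the class of \cite{TYDP}, we prove that
\[
\log M^*(n,\epsilon)=nC-\sqrt{nV}Q^{-1}(K\epsilon)+\rho_n,\qquad -O(\log n)\le\rho_n\le O(n^{1/3}),
\]
whether or not $\nu$ is constant. If $\min_x\nu(x)>0$, then $\rho_n=O(\log n)$ (Theorem~\ref{thm:regular}).
\item We exhibit a channel in the class of \cite{TYDP} for which $\rho_n$ is of exact order $n^{1/3}$ (Theorem~\ref{thm:example}).
\end{itemize}

\subsubsection*{Intuition}
An encoder with feedback can vary the variance of the information density by varying its input frequencies. If the frequencies are suboptimal during any fixed fraction of the block, however, the loss is linear in $n$. Our converses detect this by testing the outputs separately on many subblocks. Equal subblocks lead to the control problem, and subblocks of halving length lead to the logarithmic remainder.

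For achievability we use two ideas of \cite{TYDP}: the encoder balances the users' information densities, and it gives up a random user when their weighted sum is too small. We balance only $O(\log n)$ times, at constant average cost each time, and the decoders search over the encoder's possible decisions. The link between feedback codes and controlled diffusions comes from \cite{WSA}.

\paragraph*{Organization}
Section~\ref{sec:model} describes the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\paragraph*{Notation}
Logarithms are natural. The standard Gaussian density, distribution function, and tail are $\phi$, $\Phi$, and $Q$. We write $\mathbf 1$ for the all-one vector, $\|\cdot\|$ for the Euclidean norm, and $[Z]_t$ for the quadratic covariation matrix of a continuous martingale $Z$. A term $o_{\PP}(1)$ tends to zero in probability. The letter $c$ denotes positive constants that do not depend on $n$ or on the code, and may change from line to line. In asymptotic arguments $n$ is large.

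\section{System Model}\label{sec:model}
Let $\cK=\{1,\dots,K\}$. A CM-DMBC is a stochastic matrix $W(y|x)$ from a finite set $\cX$ to a finite set $\cY_1\times\dots\times\cY_K$, with marginals $W_k$. We discard output letters that never occur and exclude the trivial case $C=0$.

\begin{definition}
In an $(n,M,\epsilon)$ code, the message $J$ is uniform on $\{1,\dots,M\}$. The input $X_i$ is a function of $J$, the past outputs $Y^{i-1}$ of all users, and private randomness. User $k$ computes $\hat J_k$ from its own outputs $Y_k^n$, and $\PP[\hat J_k\ne J]\le\epsilon$ for every $k$.
\end{definition}

Let $\epsilon^*(n,\gamma)$ be the infimum of the $\epsilon$ for which such a code exists with $\log M\ge\gamma$.

For an input distribution $P$, let $\bi_P(x,y)$ be the vector with entries
$\imath_{P,k}(x,y)=\log\bigl(W_k(y_k|x)/PW_k(y_k)\bigr)$. Its mean is $\bI(P)=(I_k(P))_{k\in\cK}$, and its conditional covariance is
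\[
\sV(P)=\sum_xP(x)\operatorname{Cov}[\bi_P(x,Y)\mid X=x].
\]
If $P(x)W(y|x)>0$, then $\log W_k(y_k|x)\le\imath_{P,k}(x,y)\le-\log P(x)$. Hence $\sV$ is continuous and $\EE_{P\times W}\|\bi_P\|^3$ is bounded on the whole simplex.

For $S\subseteq\cK$, let $\Delta_S$ be the set of probability vectors on $\cK$ that vanish outside $S$. For $\eta\in\Delta_\cK$ put
\[
g(\eta)=\max_P\ip{\eta}{\bI(P)},\qquad \Lambda(R)=\{\eta\in\Delta_\cK:g(\eta)=R\},
\]
and let $\Pi_\eta$ be the convex set of maximizers in the definition of $g(\eta)$. By the minimax theorem,
\[
C_S:=\max_P\min_{k\in S}I_k(P)=\min_{\eta\in\Delta_S}g(\eta).
\]
We set $C_\emptyset=\infty$.

\begin{lemma}\label{lem:kkt}
Let $\eta\in\Delta_\cK$. For each $k$ with $\eta_k>0$ there is a strictly positive distribution $q_k^\eta$ such that $PW_k=q_k^\eta$ for all $P\in\Pi_\eta$. The function
\[
\imath^\eta(x,y)=\sum_{k:\,\eta_k>0}\eta_k\log\frac{W_k(y_k|x)}{q_k^\eta(y_k)}
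\]
satisfies $\EE[\imath^\eta(x,Y)\mid X=x]\le g(\eta)$, with equality on the support of every $P\in\Pi_\eta$.
\end{lemma}
\begin{IEEEproof}
The single-user channel that draws $k\sim\eta$ and outputs $(k,Y_k)$ has mutual information $\ip{\eta}{\bI(P)}$. The lemma restates the Kuhn--Tucker conditions for this channel \cite[Th.~4.5.1 and its corollaries]{Gal}.
\end{IEEEproof}

Call the channel \emph{irredundant} if $C_{\cK\setminus\{k\}}>C$ for every $k$. Equivalently, every $\eta\in\Lambda(C)$ has positive entries. This always holds for $K=1$.

\begin{lemma}\label{lem:structure}
Suppose that the channel is irredundant and has a unique CAID $P^*$, of full support. Let $q_k=P^*W_k$, and let $\bD(x)$ have entries $D_k(x)=D(W_k(\cdot|x)\|q_k)$.
\begin{enumerate}
\item The set $\Lambda(C)$ consists of one vector $\eta$. Moreover, $\bI(P^*)=C\mathbf 1$ and $\ip{\eta}{\bD(x)}=C$ for all $x$.
\item The map $v\mapsto\sum_xv_x\bD(x)$ takes $\{v:\sum_xv_x=0\}$ onto $\eta^\perp$.
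\item Every function $\psi$ on $\cX$ with $\EE_{P^*}\psi=0$ can be written as
\begin{equation}\label{eq:span}
\psi(x)=\sum_k\bigl(\EE[f_k(Y_k)\mid X=x]+\alpha_kD_k(x)\bigr),
\end{equation}
where $\EE_{q_k}f_k=0$ for all $k$ and $\sum_k\alpha_k=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take $\eta\in\Lambda(C)$. Its entries are positive and $C\le\ip{\eta}{\bI(P^*)}\le g(\eta)=C$. Thus $\bI(P^*)=C\mathbf 1$ and $P^*\in\Pi_\eta$, and Lemma~\ref{lem:kkt} gives $\ip{\eta}{\bD(x)}=C$.

Suppose that $\ip{b}{\bD(x)}$ is constant in $x$ for some $b$ that is not a multiple of $\eta$. Some $\eta+tb$ is nonnegative, is nonzero, and has a zero entry. Normalize it to $\eta'\in\Delta_\cK$. Then $\ip{\eta'}{\bD(x)}$ is constant, and averaging under $P^*$ shows that the constant is $C$. Since $I_k(P)\le\sum_xP(x)D_k(x)$, we get $g(\eta')\le C$, contrary to irredundancy. This proves 1) and 2).

If $v$ is orthogonal to all the functions $W_k(y_k|\cdot)$ and $D_k$, then for small $t$ the distribution $P^*+tv$ has the same output marginals and mutual informations as $P^*$. Hence $v=0$, and these functions span $\mathbb R^{\cX}$. This gives \eqref{eq:span} without the side conditions. Subtracting a multiple of $\ip{\eta}{\bD(x)}-C=0$ makes $\sum_k\alpha_k=0$. Averaging under $P^*$ then gives $\sum_k\EE_{q_k}f_k=0$, so each $f_k$ can be centered.
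\end{IEEEproof}

In the setting of Lemma~\ref{lem:structure}, define
\[
\nu(x)=\operatorname{Var}[\imath^\eta(x,Y)\mid X=x],\qquad V=\sum_xP^*(x)\nu(x).
\]

\begin{definition}
A CM-DMBC is \emph{regular} if it satisfies the hypotheses of Lemma~\ref{lem:structure} and $V>0$.
\end{definition}

Every channel in the class of \cite{TYDP} is regular, with the same $\eta$ and $V$ as there.

\section{Fixed-Length Feedback Codes}\label{sec:results}
\subsection{Nonasymptotic bounds}
Our converses use the following form of the standard information-spectrum bound \cite{VH,Hay}. It retains the event of correct decoding, so several instances of it can be combined for one code. We write $W_k^n(y_k^n|x^n)=\prod_iW_k(y_{k,i}|x_i)$.

\begin{theorem}\label{thm:conv}
For every code with $M$ messages, every $k$, and every distribution $\tilde q$ on $\cY_k^n$,
\[
\PP\Bigl[\hat J_k=J,\ W_k^n(Y_k^n|X^n)\le\frac Mn\,\tilde q(Y_k^n)\Bigr]\le\frac1n.
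\]
\end{theorem}
\begin{IEEEproof}
Condition on the encoder's randomness. Write $W(y|x)=W_k(y_k|x)W'(y'|x,y_k)$, where $y'$ collects the other outputs. An outcome $(j,y^n)$ in the event has probability at most $n^{-1}\tilde q(y_k^n)\prod_iW'(y_i'|x_i,y_{k,i})$. For fixed $(j,y_k^n)$, the product sums to one over $y_n',\dots,y_1'$, taken in this order. Each $y_k^n$ is decoded to only one $j$.
\end{IEEEproof}

An \emph{input rule} fills the $n$ channel uses with consecutive segments. At the start of each segment it selects, from a finite collection, a length $m$ and a distribution $\mu$ on $\cX^m$. It then draws the inputs of the segment from $\mu$. The selection may depend on past inputs, past outputs, and private randomness. The list $\pi$ of selections is the \emph{schedule}. Define
\[
\jmath_k=\sum_{\text{segments}}\log\frac{W_k^m(\mathbf Y_k|\mathbf X)}{\mu W_k^m(\mathbf Y_k)},
\]
where $\mathbf X$ and $\mathbf Y_k$ are the inputs and outputs of the segment. If $\mu=P^m$, the segment contributes $\sum_i\imath_{P,k}(X_i,Y_i)$. If $\mu$ is uniform on the type class of $P$, it contributes at least this sum minus $|\cX|\log(n+1)$, because $\mu\le(m+1)^{|\cX|}P^m$.

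The next bound adapts Shannon's threshold decoder \cite{Sha} to users who do not know the schedule.

\begin{theorem}\label{thm:ach}
For every input rule, every nonempty set $\cB$ of schedules, and every $M$, there is an $(n,M,\epsilon)$ code with
\begin{equation}\label{eq:ach}
\epsilon\le\max_k\PP\bigl[\pi\notin\cB\text{ or }\jmath_k<\log(nM|\cB|)\bigr]+\frac{4K}n+\sqrt{\frac KM}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
For each message, starting time, and selection $(m,\mu)$, draw an independent word from $\mu$. The encoder runs the rule with the words of message $J$. User $k$ calls $j$ a candidate if, along some schedule in $\cB$, the words of $j$ have information density at least $\log(nM|\cB|)$ with $Y_k^n$. It outputs a candidate if there is one.

The words of $j\ne J$ are independent of the outputs. By Markov's inequality and the union bound, the probability of a wrong candidate is at most $1/n$ on average over codebooks. It therefore exceeds $4K/n$ on a set of codebooks of probability at most $1/(4K)$.

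Given the codebook, the probability of the event in \eqref{eq:ach} is an average of $M$ i.i.d. variables in $[0,1]$, one per message. By Chebyshev's inequality, it exceeds its mean by $\sqrt{K/M}$ with probability at most $1/(4K)$. Some codebook avoids all $2K$ exceptional sets.
\end{IEEEproof}

\subsection{Asymptotic analysis}
In the following definition, $P_t$ represents the input frequencies near time $nt$, and $S$ represents the users that decode correctly. Filtrations satisfy the usual conditions, and the initial $\sigma$-field need not be trivial.

\begin{definition}
A \emph{control} is a filtered probability space that carries a progressively measurable process $(P_t)_{t\in[0,1]}$ of input distributions, a continuous $\mathbb R^K$-valued martingale $Z$ with $Z_0=0$ and $[Z]_t=\int_0^t\sV(P_s)\,ds$, and a random set $S\subseteq\cK$. It is \emph{$(R,r)$-feasible} if, almost surely,
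\begin{align}
\int_0^1I_k(P_t)\,dt&\ge R\quad\text{for all }k\in S,\label{eq:F1}\\
\ip{\eta}{Z_1}&\ge r\quad\text{for all }\eta\in\Lambda(R)\cap\Delta_S.\label{eq:F2}
\end{align}
Let $\cE(R,r)$ be the infimum of $\max_k\PP[k\notin S]$ over all $(R,r)$-feasible controls.
\end{definition}

Since $\ip{\eta}{\bI(P_t)}\le g(\eta)$, condition \eqref{eq:F1} implies
\begin{equation}\label{eq:face}
P_t\in\Pi_\eta\ \text{for almost every }t,\quad\text{whenever }\eta\in\Lambda(R)\cap\Delta_S.
\end{equation}

\begin{theorem}\label{thm:general}
For every CM-DMBC, every $R>0$, and all real $r<r'$,
\[
\cE(R,r)\le\liminf_{n\to\infty}\epsilon^*(n,nR+r\sqrt n)\le\limsup_{n\to\infty}\epsilon^*(n,nR+r\sqrt n)\le\cE(R,r').
\]
Consequently, for every $\epsilon\in(0,1)$, the second-order coding rate in the sense of \cite{Hay} is
\[
\sup\Bigl\{r:\limsup_{n\to\infty}\epsilon^*(n,nR+r\sqrt n)\le\epsilon\Bigr\}=\sup\{r:\cE(R,r)\le\epsilon\}.
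\]
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:genconv} and~\ref{app:genach}.
\end{IEEEproof}

\begin{remark}
Concavity and \eqref{eq:F1} force $C_S\ge R$. If $C_S>R$, a constant $P_t$ satisfies \eqref{eq:F1}, and \eqref{eq:F2} is void. So if $R$ is none of the numbers $C_S$, then $\cE(R,r)$ is the minimum of $\max_k\PP[k\notin S]$ over random sets with $C_S>R$. It follows that the first-order rate at any $\epsilon$ is one of the $C_S$. The theorem thus also covers error probabilities at which rates above $C$ are achievable.
\end{remark}

\begin{corollary}\label{cor:explicit}
Let the channel be irredundant.
\begin{enumerate}
\item If the CAID $P^*$ is unique and $G\sim\mathcal N(0,\sV(P^*))$, then
\[
\cE(C,r)=\frac1K\,\PP\Bigl[\min_{\eta\in\Lambda(C)}\ip{\eta}{G}<r\Bigr].
\]
\item Suppose that $\Lambda(C)=\{\eta\}$ and that every $P\in\Pi_\eta$ is a CAID. Let $\sigma_-^2$ and $\sigma_+^2$ be the least and greatest values of $\eta^{\mathsf T}\sV(P)\eta$ on $\Pi_\eta$, and assume $\sigma_->0$. Then for $\epsilon\in(0,1/K)$,
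\begin{equation}\label{eq:timid}
\log M^*(n,\epsilon)=nC+\sqrt n\,\Psi^{-1}(K\epsilon)+o(\sqrt n),
\end{equation}
where
\[
\Psi(r)=\begin{cases}
\dfrac{2\sigma_-}{\sigma_-+\sigma_+}\,\Phi(r/\sigma_-),&r\le0,\\[2ex]
1-\dfrac{2\sigma_+}{\sigma_-+\sigma_+}\,Q(r/\sigma_+),&r>0.
\end{cases}
\]
\item Suppose that $K=2$, that $C_{\{1\}}=C_{\{2\}}$, and that each $W_k$ has a unique CAID $P_k^*$, with $\sigma_k^2=\sV(P_k^*)_{kk}>0$. Then for $\epsilon\in(1/2,1)$ we have $\log M^*(n,\epsilon)=nC_{\{1\}}+r\sqrt n+o(\sqrt n)$, where
\[
\frac1{Q(r/\sigma_1)}+\frac1{Q(r/\sigma_2)}=\frac1{1-\epsilon}.
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:explicit}.
\end{IEEEproof}

\begin{remark}
For $K=1$, the only nontrivial hypothesis of part 2) is $\sigma_->0$, the standing assumption of \cite{WSA}. Achievability of \eqref{eq:timid} is then \cite[Th.~2]{WSA}. The converse shows that timid/bold coding is second-order optimal on every such channel.
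\end{remark}

\subsection{Regular CM-DMBCs}
For a regular channel and $\epsilon\in(0,1/K)$, define $\rho_n$ by
\[
\log M^*(n,\epsilon)=nC-\sqrt{nV}Q^{-1}(K\epsilon)+\rho_n.
\]

\begin{theorem}\label{thm:regular}
For every regular CM-DMBC, every $\epsilon\in(0,1/K)$, and all large $n$,
\[
-c\log n\le\rho_n\le c\,n^{1/3}.
\]
If $\nu(x)>0$ for every $x$, then $|\rho_n|\le c\log n$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:mart} contains two auxiliary lemmas. The converse is in Appendix~\ref{app:regconv} and achievability is in Appendix~\ref{app:regach}.
\end{IEEEproof}

The hypothesis of \cite[Th.~4]{TYDP} is that $\nu(x)=V$ for all $x$. In that case Theorem~\ref{thm:regular} reduces the remainder from $O(n^{1/3}\log n)$ to $O(\log n)$.

\subsection{A specific CM-DMBC}
A logarithmic remainder does not hold for all regular channels. Take $K=2$, inputs $\mathsf a_1,\dots,\mathsf a_5,\mathsf b_1,\dots,\mathsf b_{12}$, and output alphabets $\cY_1=\{1,\dots,12\}$ and $\cY_2=\{1,\dots,6\}\times\{0,1\}$. Given the input, $Y_1$ and $Y_2$ are independent, with the following laws.
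\begin{itemize}
\item For $\mathsf a_i$ with $i\le4$, $Y_1$ is uniform on $\{1,\dots,8\}$ and $Y_2$ is uniform on $\{i\}\times\{0,1\}$.
\item For $\mathsf a_5$, $Y_1$ is uniform on $\{9,\dots,12\}$ and $Y_2$ is uniform on $\{5,6\}\times\{0,1\}$.
\item For $\mathsf b_j$, $Y_1$ is the output of a $12$-ary symmetric channel of capacity $\log8$ with input $j$. The first coordinate of $Y_2$ is uniform. The second is, independently, the output of a binary symmetric channel of capacity $\log(9/8)$ with input $j\bmod2$.
\end{itemize}

\begin{theorem}\label{thm:example}
This channel belongs to the class of \cite{TYDP}. For every $\epsilon\in(0,1/2)$ and all large $n$, it has $\rho_n\ge c\,n^{1/3}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:example}.
\end{IEEEproof}

The letters $\mathsf a_i$ have $\nu=0$, so the encoder can send all noisy letters first. If it is then slightly short of its target, it sends $u$ more noisy letters. This offers a gain of order $\sqrt u$, while the resulting imbalance can be repaired at cost $O(u^2/n)$. The best $u$ is of order $n^{2/3}$.

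\section{Conclusion}\label{sec:conclusion}
We characterized the second-order rate of fixed-length feedback codes on all CM-DMBCs. For regular channels the Gaussian formula holds even if $\nu$ is not constant. Its remainder is of order $n^{1/3}$ in the worst case, and at most logarithmic when $\nu$ is positive. We have not determined the coefficient of $\log n$, and we have solved the control problem in closed form only for the classes in Corollary~\ref{cor:explicit}.

\appendices

\section{Proof of Theorem~\ref{thm:general} (converse)}\label{app:genconv}
Take codes with $\log M\ge nR+r\sqrt n$ whose error probabilities tend to the limit inferior along a subsequence. Let $S_n=\{k:\hat J_k=J\}$. We extract a feasible control from these codes.

\paragraph*{The limit process}
When $nt$ is an integer, define
\[
T_t^n(x)=\frac1n\sum_{i\le nt}1\{X_i=x\},\qquad
\xi_t^n(x,y)=\frac1{\sqrt n}\sum_{i\le nt}1\{X_i=x\}\bigl(1\{Y_i=y\}-W(y|x)\bigr),
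\]
and interpolate linearly. Only pairs with $W(y|x)>0$ are considered. Put $\Sigma_x(y,y')=W(y|x)(1\{y=y'\}-W(y'|x))$. At the grid times, $\xi^n$ and
\[
\xi_t^n(x,y)\,\xi_t^n(x',y')-1\{x=x'\}\,T_t^n(x)\,\Sigma_x(y,y')
\]
are martingales. The Azuma--Hoeffding inequality gives $\EE\|\xi_t^n-\xi_s^n\|^4\le c(t-s)^2$, and the $T^n$ are uniformly Lipschitz. Hence $(T^n,\xi^n,S_n)$ is tight in the uniform topology, and a further subsequence converges in law to some $(T,\xi,S)$.

By the fourth-moment bound, both martingale properties pass to the limit, in the augmented filtration of $(T,\xi)$. Also $T_t=\int_0^tP_s\,ds$ for a progressively measurable process of distributions $P_s$, obtained from left difference quotients. Set
\[
Z_t=\sum_{x,y}\int_0^t\bi_{P_s}(x,y)\,d\xi_s(x,y),
\]
with integrand zero where $P_s(x)=0$. Then $[Z]_t=\int_0^t\sV(P_s)\,ds$, so we have a control. Since $\PP[k\notin S]=\lim\PP[\hat J_k\ne J]$, it remains to verify feasibility.

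\paragraph*{Proof of \eqref{eq:F1}}
Fix $k$ and $L$, and cut the block at the times $\lfloor\ell n/L\rfloor$. On a subblock of length $m$, take the uniform mixture of $q^m$ over all types $q$ of sequences in $\cY_k^m$. Let $\tilde q$ be the product of these $L$ mixtures. If $\hat q_\ell$ is the type of user $k$'s outputs in subblock $\ell$, then
\[
-\log\tilde q(Y_k^n)\le\frac nL\sum_\ell H(\hat q_\ell)+O(\log n).
\]
Let $P_\ell^{(n)}=L(T^n_{\ell/L}-T^n_{(\ell-1)/L})$. Since $\xi^n$ is tight, the joint type of subblock $\ell$ is $P_\ell^{(n)}\times W+o_\PP(1)$. Therefore
\[
\frac1n\log\frac{W_k^n(Y_k^n|X^n)}{\tilde q(Y_k^n)}\le\frac1L\sum_\ell I_k(P_\ell^{(n)})+o_\PP(1).
\]
By Theorem~\ref{thm:conv}, for every $\delta>0$,
\[
\PP\Bigl[k\in S_n,\ \frac1L\sum_\ell I_k(P_\ell^{(n)})<R-\delta\Bigr]\to0.
\]
This event is open in $(T^n,S_n)$, so the corresponding event for $(T,S)$ has probability zero. Let $\delta\to0$ and then $L\to\infty$. Lebesgue's differentiation theorem and bounded convergence give \eqref{eq:F1}.

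\paragraph*{Proof of \eqref{eq:F2}}
Fix $\eta\in\Lambda(R)$ and apply Theorem~\ref{thm:conv} with $\tilde q=(q_k^\eta)^n$ for each $k$ with $\eta_k>0$. Outside an event of probability at most $K/n$, the condition $\eta\in\Delta_{S_n}$ implies
\[
\log M-\log n\le\sum_i\imath^\eta(X_i,Y_i)\le nR+\sqrt n\sum_{x,y}\imath^\eta(x,y)\,\xi_1^n(x,y).
\]
The second inequality follows from Lemma~\ref{lem:kkt}. Thus the martingale $N_t=\sum_{x,y}\imath^\eta(x,y)\xi_t(x,y)$ satisfies $N_1\ge r$ almost surely on $\{\eta\in\Delta_S\}$.

On this event, \eqref{eq:face} and Lemma~\ref{lem:kkt} show that, for almost every $t$, we have $\ip{\eta}{\bi_{P_t}(x,y)}=\imath^\eta(x,y)$ whenever $P_t(x)>0$. So the continuous martingale $\ip{\eta}{Z}-N$ has zero quadratic variation on the event, and vanishes there almost surely. This proves \eqref{eq:F2} for the fixed $\eta$. To finish, take a countable dense subset of each of the finitely many sets $\Lambda(R)\cap\Delta_{S'}$, $S'\subseteq\cK$.

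\section{Proof of Theorem~\ref{thm:general} (achievability)}\label{app:genach}
Fix an $(R,r')$-feasible control, a number $r''\in(r,r')$, and $\delta>0$.

\paragraph*{Discretization}
After enlarging the space, we can write $Z_t=\int_0^t\sV(P_s)^{1/2}dB_s$ for a standard Brownian motion $B$ \cite[Sec.~3.4]{KS}. Continue $B$ past time $1$. For $\ell=1,\dots,L$, put
\[
\bar P_\ell=L\int_{(\ell-1)/L}^{\ell/L}P_t\,dt,\qquad
G_\ell=\sqrt L\,(B_{(\ell+1)/L}-B_{\ell/L}),\qquad
\bar Z=\frac1{\sqrt L}\sum_\ell\sV(\bar P_\ell)^{1/2}G_\ell.
\]
Because of the time shift, $G_\ell$ is standard Gaussian and independent of $(\bar P_1,G_1,\dots,G_{\ell-1},\bar P_\ell)$. Concavity and \eqref{eq:F1} give
\begin{equation}\label{eq:disc1}
\frac1L\sum_\ell I_k(\bar P_\ell)\ge R\quad\text{for all }k\in S.
\end{equation}
By Lebesgue's differentiation theorem, continuity of $\sV$, and It\^o's isometry, $\bar Z\to Z_1$ in mean square as $L\to\infty$. Fix $L$ so that, with probability at least $1-\delta$,
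\begin{equation}\label{eq:disc2}
\ip{\eta}{\bar Z}>r''\quad\text{for all }\eta\in\Lambda(R)\cap\Delta_S.
\end{equation}

\paragraph*{The first $L$ segments}
Each has length $m=\lfloor(n-n^{3/4})/L\rfloor$. For a segment drawn from the type class of $P$, let
\[
\zeta=m^{-1/2}\Bigl(\sum_i\bi_P(X_i,Y_i)-m\bI(P)\Bigr).
\]
Given the inputs, the summands are independent, and $\zeta$ has mean zero and covariance $\sV(P)$. By the uniform third-moment bound, Lyapunov's theorem applies along every convergent sequence of types. So the Prokhorov distance between the law of $\zeta$ and $\mathcal N(0,\sV(P))$ tends to zero uniformly in $P$. By Strassen's coupling theorem \cite{Str}, one can generate from $\zeta$ and private randomness a standard Gaussian vector $G$ with $\zeta-\sV(P)^{1/2}G=o_\PP(1)$, uniformly in $P$.

Before segment $\ell$, the rule samples $\bar P_\ell$ from its conditional law given $(\bar P_l,G_l)_{l<\ell}$. It draws the segment from the type class of the nearest type, and generates $G_\ell$ from that segment as just described. After segment $L$, it samples $S$ from its conditional law given all these variables. The joint law of $(\bar P_\ell,G_\ell)_{\ell\le L}$ and $S$ is then exactly that of the discretized control.

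Rounding to a type changes $I_k$ by $O(m^{-1}\log m)$. By \eqref{eq:disc1}, for $k\in S$ these segments contribute to $\jmath_k$ at least
\begin{equation}\label{eq:first}
LmR+\sqrt n\,(\bar Z_k-o_\PP(1)).
\end{equation}

\paragraph*{The last segment}
Its length is $m'=n-Lm\sim n^{3/4}$. Put $z=r''\mathbf 1-\bar Z$ and $s=\sqrt n/m'$, so $s\to0$. The rule draws from the type class of a type that maximizes $\min_{k\in S}(I_k(P)-sz_k)$; any type will do if $S=\emptyset$. For $S\ne\emptyset$, the minimax theorem gives
\begin{equation}\label{eq:tangent}
\max_P\min_{k\in S}\bigl(I_k(P)-sz_k\bigr)=\min_{\eta\in\Delta_S}\bigl(g(\eta)-s\ip{\eta}{z}\bigr).
\end{equation}
By \eqref{eq:disc1}, $g\ge R$ on $\Delta_S$. If \eqref{eq:disc2} holds, the continuous function $g-R$ is positive on the compact set $\{\eta\in\Delta_S:\ip{\eta}{z}\ge0\}$. In that case \eqref{eq:tangent} is at least $R$ for all small $s$.

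The law of $(z,S)$ does not depend on $n$, so \eqref{eq:tangent} is at least $R$ outside an event of probability at most $\delta+o(1)$. Outside that event, Chebyshev's inequality shows that the last segment contributes at least $m'R+\sqrt n\,(z_k-o_\PP(1))$ for $k\in S$. Adding \eqref{eq:first} gives
\[
\jmath_k\ge nR+\sqrt n\,(r''-o_\PP(1)),\qquad k\in S.
\]
Let $\cB$ consist of all schedules of this rule, so $|\cB|\le(n+1)^{(L+1)|\cX|}$. Theorem~\ref{thm:ach} with $M=\lceil e^{nR+r\sqrt n}\rceil$ yields
\[
\limsup_{n\to\infty}\epsilon^*(n,nR+r\sqrt n)\le\max_k\PP[k\notin S]+\delta.
\]
The control and $\delta$ were arbitrary, so the proof is complete.

\section{Proof of Corollary~\ref{cor:explicit}}\label{app:explicit}
We use the following fact. \emph{If a continuous vector martingale $N$ starts at $0$, and $[N]_1$ equals a fixed matrix $\Sigma$ on an event, then $N_1$ agrees on that event with an $\mathcal N(0,\Sigma)$ vector defined on an enlarged space.}

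To see this, let $\tau=\inf\{t:\Sigma-[N]_t\not\succeq0\}\wedge1$. Add to $N_\tau$ a conditionally centered Gaussian vector of covariance $\Sigma-[N]_\tau$. The process $\exp(i\ip{u}{N_t}+\frac12u^{\mathsf T}[N]_tu)$ stopped at $\tau$ is a bounded martingale, so the sum has characteristic function $\exp(-\frac12u^{\mathsf T}\Sigma u)$. On the event, $\tau=1$ and nothing is added.

For parts 1) and 2), note that every control satisfies $\max_k\PP[k\notin S]\ge\PP[S\ne\cK]/K$. Conversely, suppose that $P_t$ is always a CAID. Take $S=\cK$ if $\min_{\eta\in\Lambda(C)}\ip{\eta}{Z_1}\ge r$, and delete a uniformly chosen user otherwise. This is feasible by irredundancy, so
\begin{equation}\label{eq:drop}
\cE(C,r)\le\frac1K\,\PP\Bigl[\min_{\eta\in\Lambda(C)}\ip{\eta}{Z_1}<r\Bigr].
\end{equation}

\paragraph*{Part 1)}
The choice $P_t=P^*$ in \eqref{eq:drop} gives the upper bound. For the lower bound, let the rows $\eta^{(1)},\dots,\eta^{(d)}\in\Lambda(C)$ of a matrix $A$ form a basis of the span of $\Lambda(C)$. Consider a feasible control on the event $\{S=\cK\}$. By concavity, $\int_0^1P_t\,dt$ is a CAID and hence equals $P^*$. By \eqref{eq:face}, $P_t\in\bigcap_j\Pi_{\eta^{(j)}}$ for almost every $t$. On this convex set the map $P\mapsto A\sV(P)A^{\mathsf T}$ is affine, by Lemma~\ref{lem:kkt}. Thus $[AZ]_1=A\sV(P^*)A^{\mathsf T}$ on $\{S=\cK\}$. The fact above and \eqref{eq:F2} give $\PP[S=\cK]\le\PP[\min_{\eta\in\Lambda(C)}\ip{\eta}{G}\ge r]$.

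\paragraph*{Part 2)}
The problem reduces to McNamara's \cite{McN}; we include the verification. Let $\sigma(w)=\sigma_-$ for $w\le0$ and $\sigma(w)=\sigma_+$ for $w>0$. The function $\Psi$ is twice continuously differentiable, with
\[
\Psi'(w)=\frac{2\phi(w/\sigma(w))}{\sigma_-+\sigma_+},\qquad \Psi''(w)=-\frac{w\Psi'(w)}{\sigma(w)^2}.
\]
Put $u(t,z)=\Psi(w)$, where $w=(r-z)/\sqrt{1-t}$. For $v\in[\sigma_-^2,\sigma_+^2]$,
\[
\partial_tu+\frac v2\,\partial_z^2u=\frac{w\Psi'(w)}{2(1-t)}\Bigl(1-\frac v{\sigma(w)^2}\Bigr)\ge0.
\]
Let $N$ be a continuous martingale with $N_0=0$ and variance rate in $[\sigma_-^2,\sigma_+^2]$. By It\^o's formula, $u(t,N_t)$ is a bounded submartingale. As $t\to1$, it tends to $1$ on $\{N_1<r\}$ and to $0$ on $\{N_1>r\}$. Hence $\PP[N_1\le r]\ge\Psi(r)$ for all $r$, and by continuity $\PP[N_1<r]\ge\Psi(r)$.

Given a feasible control, let $dN_t=\ip{\eta}{dZ_t}$ when $P_t\in\Pi_\eta$, and $dN_t=\sigma_-dB'_t$ otherwise, where $B'$ is an independent Brownian motion. By \eqref{eq:face}, $N_1=\ip{\eta}{Z_1}\ge r$ on $\{S=\cK\}$. So $\cE(C,r)\ge\Psi(r)/K$.

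Conversely, the equation $dN_t=\sigma(r-N_t)\,dB_t$ has a weak solution, obtained by a time change \cite[Sec.~5.5]{KS}. For this solution $u(t,N_t)$ is a martingale, so $\PP[N_1<r]\le\Psi(r)$. Let $P_t$ switch between two CAIDs so that $\eta^{\mathsf T}\sV(P_t)\eta=\sigma(r-N_t)^2$. With $\sV=\sV(P_t)$ and an independent $K$-dimensional Brownian motion $B''$, set
\[
dZ_t=\frac{\sV\eta}{\eta^{\mathsf T}\sV\eta}\,dN_t+\Bigl(\sV-\frac{\sV\eta\eta^{\mathsf T}\sV}{\eta^{\mathsf T}\sV\eta}\Bigr)^{1/2}dB''_t.
\]
Then $Z$ has the required covariation and $\ip{\eta}{Z}=N$. Now \eqref{eq:drop} gives $\cE(C,r)=\Psi(r)/K$. This function is continuous and strictly increasing, so Theorem~\ref{thm:general} implies \eqref{eq:timid}.

\paragraph*{Part 3)}
At $R=C_{\{1\}}>C$, condition \eqref{eq:F1} excludes $S=\cK$. The set $S=\{k\}$ is allowed exactly when $P_t=P_k^*$ for almost every $t$ and the $k$th entry of $Z_1$ is at least $r$. Let $E_k$ be the event that $P_t=P_k^*$ almost everywhere on some interval $(0,t_0)$. These events belong to the initial $\sigma$-field by right-continuity, and they are disjoint because $P_1^*\ne P_2^*$.

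The fact above, applied conditionally on $E_k$, gives $\PP[k\in S]\le\PP[E_k]Q(r/\sigma_k)$. Equality is attained by choosing a user at time $0$ and keeping its CAID. Optimizing $\PP[E_1]=1-\PP[E_2]$ yields
\[
\frac1{1-\cE(R,r)}=\frac1{Q(r/\sigma_1)}+\frac1{Q(r/\sigma_2)}.
\]
Again $\cE(R,\cdot)$ is continuous and strictly increasing, and Theorem~\ref{thm:general} gives the expansion.

\section{Two Martingale Lemmas}\label{app:mart}
Let $L=\lfloor\log_2n\rfloor+1$, $m_j=\lfloor n2^{-j}\rfloor$, and $t_j=n-m_j$. For $j=1,\dots,L$, \emph{block $j$} consists of the times $t_{j-1}<i\le t_j$ and has length $n_j=m_{j-1}-m_j$. Then
\[
m_L=0,\qquad n_L=1,\qquad m_j\le n_j\le m_j+1,\qquad n_{j+1}\le n_j\le3n_{j+1}\quad(j<L).
\]

\begin{lemma}\label{lem:chi}
Let $\zeta_1,\dots,\zeta_L$ be the block sums of a bounded sequence of vector martingale differences. There is $\lambda_0>0$, depending only on the bound and the dimension, such that
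\[
\EE\exp\Bigl(\lambda_0\sum_j\|\zeta_j\|^2/n_j\Bigr)\le2n.
\]
In particular, $\sum_j\|\zeta_j\|^2/n_j\le c\log n$ with probability at least $1-1/n$.
\end{lemma}
\begin{IEEEproof}
By the Azuma--Hoeffding inequality, for small $\lambda_0$ the conditional mean of $\exp(\lambda_0\|\zeta_j\|^2/n_j)$ given the earlier blocks is at most $2$. Also $2^L\le2n$. The last claim follows from Markov's inequality.
\end{IEEEproof}

We next use Bolthausen's theorem \cite[Th.~2]{Bol}. Suppose that $n'\ge2$ martingale differences are bounded by $b$ and that their conditional variances sum almost surely to a constant $s^2>0$. Then the distribution function of their sum differs from that of $\mathcal N(0,s^2)$ by at most $c(b)\,n's^{-3}\log n'$. The following lemma extends one side of this estimate to a random total variance that can be corrected by predictable weights.

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_n$ be martingale differences bounded by $b$, with conditional variances $\nu_i$. Let $h_i\in[0,2]$ be predictable, let $V>0$, and put
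\[
\Gamma=\sum_i(1-h_i)^2\nu_i+\Bigl|\sum_ih_i^2\nu_i-nV\Bigr|.
\]
For every $\lambda\in(0,1]$ there is $c=c(b,V,\lambda)$ such that, for all real $a$ and all $n\ge2$,
\[
\PP\Bigl[\sum_i\xi_i-\lambda\Gamma\ge a\Bigr]\le Q\Bigl(\frac a{\sqrt{nV}}\Bigr)+\frac{c\log n}{\sqrt n}.
\]
\end{lemma}
\begin{IEEEproof}
Recursively, let $\tilde h_i$ be the largest number in $[0,h_i]$ with $\sum_{l\le i}\tilde h_l^2\nu_l\le nV$. Put $w=nV-\sum_i\tilde h_i^2\nu_i$. Append $n$ independent uniform signs $\varepsilon_i$ after time $n$, and let
\[
\tilde N=\sum_i\tilde h_i\xi_i+\sqrt{w/n}\,\sum_i\varepsilon_i.
\]
This is a sum of $2n$ bounded martingale differences of total conditional variance $nV$, so Bolthausen's theorem applies to it.

The martingale $D=\sum_i\xi_i-\tilde N$ has increments bounded by $b'=\max\{b,\sqrt V,2\}$. Its total conditional variance is
\[
\sum_i(1-\tilde h_i)^2\nu_i+w\le2\sum_i(1-h_i)^2\nu_i+2\sum_i(h_i^2-\tilde h_i^2)\nu_i+w\le2\Gamma.
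\]
The last step holds because $\sum_i(h_i^2-\tilde h_i^2)\nu_i$ and $w$ are the positive and negative parts of $\sum_ih_i^2\nu_i-nV$.

Let $\theta=\lambda/b'$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\EE\exp(\theta D-2\theta^2\Gamma)\le1$. Thus $D\le\lambda\Gamma+\theta^{-1}\log n$ with probability at least $1-1/n$. The probability in the lemma is therefore at most $\PP[\tilde N\ge a-\theta^{-1}\log n]+1/n$. Since $Q$ is Lipschitz, the claim follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:regular} (converse)}\label{app:regconv}
Fix an $(n,M,\epsilon)$ code and use the blocks of Appendix~\ref{app:mart}. Let
\[
N=\sum_i\bigl(\imath^\eta(X_i,Y_i)-C\bigr).
\]
For the filtration $\mathcal F_{i-1}=\sigma(X^i,Y^{i-1})$, the summands are bounded martingale differences with conditional variances $\nu_i=\nu(X_i)$. Define
\[
s_k=\sum_i\imath_{P^*,k}(X_i,Y_i)-\log M+3\log n,\qquad s=\sum_k\eta_ks_k,\qquad a=\log M-nC-4\log n.
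\]
Then
\begin{equation}\label{eq:surplus}
N-(s+\log n)=a.
\end{equation}

\paragraph*{A constraint on the inputs}
Take $\psi$ with $\EE_{P^*}\psi=0$, and write it as in \eqref{eq:span}. Let $F_{k,j}$ be the sum of $f_k(Y_{k,i})$ over block $j$. In Theorem~\ref{thm:conv}, take
\[
\tilde q(y_k^n)\propto q_k^n(y_k^n)\exp\Bigl(\lambda_0\sum_jF_{k,j}^2/n_j\Bigr).
\]
By Lemma~\ref{lem:chi}, applied under $q_k^n$, the normalizing constant is at most $2n$. All users are correct with probability at least $1-K\epsilon$. Hence, with probability at least $1-K\epsilon-K/n$,
\begin{equation}\label{eq:penalty}
s_k\ge\lambda_0\sum_jF_{k,j}^2/n_j\quad\text{for all }k.
\end{equation}
In particular, $0\le s_k\le s/\eta_k$ on this event.

Let $\zeta_j$ be the block sums of the martingale differences
\[
\sum_k\bigl(f_k(Y_{k,i})+\alpha_k\imath_{P^*,k}(X_i,Y_i)\bigr)-\psi(X_i),
\]
and put $d_j=\sum_kF_{k,j}-\zeta_j$. This variable is known at the end of block $j$. Since $\sum_k\alpha_k=0$, we have $\sum_i\psi(X_i)-\sum_jd_j=\sum_k\alpha_ks_k$. Combining \eqref{eq:penalty} with Lemma~\ref{lem:chi} for the $\zeta_j$, we obtain an event $\cG$ with $\PP[\cG]\ge1-K\epsilon-c/n$ on which
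\begin{equation}\label{eq:key}
\sum_j\frac{d_j^2}{n_j}+\Bigl|\sum_i\psi(X_i)-\sum_jd_j\Bigr|\le c\,(s+\log n).
\end{equation}

\paragraph*{The case $\nu_0:=\min_x\nu(x)>0$}
Take $\psi=\nu-V$. For $j<L$, let $d_j'=d_j1\{|d_j|\le\nu_0n_{j+1}\}$. Set $h_i=1$ in block $1$, and in block $j+1$ set
\[
h_i=\Bigl(1-\frac{d_j'}{n_{j+1}\nu_i}\Bigr)^{1/2}.
\]
These weights are predictable and lie in $[0,\sqrt2]$. Since $|1-h_i|\le|1-h_i^2|$,
\[
\sum_i(1-h_i)^2\nu_i\le\sum_{j<L}\frac{d_j^2}{\nu_0n_{j+1}},\qquad
\sum_ih_i^2\nu_i-nV=\sum_i\psi(X_i)-\sum_{j<L}d_j'.
\]
Moreover, $|d_j-d_j'|\le d_j^2/(\nu_0n_{j+1})$ and $|d_L|\le c$. So \eqref{eq:key} gives $\Gamma\le c_0(s+\log n)$ on $\cG$, for some constant $c_0\ge1$. By \eqref{eq:surplus}, $N-\Gamma/c_0\ge a$ on $\cG$. Lemma~\ref{lem:clt} now yields
\[
1-K\epsilon\le Q\bigl(a/\sqrt{nV}\bigr)+c\,n^{-1/2}\log n.
\]
Solving for $a$ gives $\rho_n\le c\log n$.

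\paragraph*{The general case}
We may assume that $\log M\ge nC-\sqrt{nV}Q^{-1}(K\epsilon)$. Intersect the events $\cG$ for the functions $\psi=1\{\cdot=x\}-P^*(x)$, $x\in\cX$, with the event $\{N\le\sqrt n\log n\}$. Call the result $\cG'$. By the Azuma--Hoeffding inequality, $\PP[\cG']\ge1-K\epsilon-c/n$. On $\cG'$ we have $s\le c\sqrt n\log n$.

Let $U_x$ be the number of uses of the letter $x$, and let $u_x=\lfloor nP^*(x)\rfloor$. By \eqref{eq:key} and the Cauchy--Schwarz inequality, $|U_x-u_x|\le c\sqrt{n(s+\log n)}$ on $\cG'$. So there is a constant $\kappa>0$ such that, on $\cG'$,
\begin{equation}\label{eq:counts}
|U_x-u_x|\le u_x/2\ \text{ for all }x,\qquad \kappa\sum_x(U_x-u_x)^2/n\le s+\log n.
\end{equation}

Realize the channel by independent lists of i.i.d. outputs, one list for each letter: the $u$th use of $x$ returns the $u$th entry of list $x$. Let $\omega_x(u)$ be the sum of $\imath^\eta(x,\cdot)-C$ over the first $u$ entries, so that $N=\sum_x\omega_x(U_x)$. Put $N^*=\sum_x\omega_x(u_x)$ and
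\[
\Xi=\sum_x\ \max_{|u-u_x|\le u_x/2}\bigl[\omega_x(u)-\omega_x(u_x)-\kappa(u-u_x)^2/n\bigr]\ \ge0.
\]
By \eqref{eq:surplus} and \eqref{eq:counts}, $N^*+\Xi\ge a$ on $\cG'$.

For a centered random walk $\omega$ with steps bounded by $b$, and for $\lambda>0$, the process $\exp(2\lambda b^{-2}(\omega(v)-\lambda v))$ is a supermartingale. The maximal inequality gives $\EE\sup_{v\ge0}(\omega(v)-\lambda v)\le b^2/(2\lambda)$. Also $\kappa v^2/n\ge\lambda|v|-\lambda^2n/(4\kappa)$. Applying these bounds on both sides of $u_x$ with $\lambda=n^{-1/3}$, we get $\EE\Xi\le cn^{1/3}$.

The variable $\Xi$ does not involve the first $\lfloor u_x/2\rfloor$ entries of any list $x$. These entries contribute variance $nV/2+O(1)$ to $N^*$. The Berry--Esseen theorem, applied conditionally on the other entries, gives
\[
\PP[a-\Xi\le N^*<a]\le c\,(1+\EE\Xi)/\sqrt n.
\]
Applied to $N^*$ itself, it gives $\PP[N^*\ge a]\le Q(a/\sqrt{nV})+c/\sqrt n$. Therefore $1-K\epsilon\le Q(a/\sqrt{nV})+cn^{-1/6}$, and $\rho_n\le cn^{1/3}$.

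\section{Proof of Theorem~\ref{thm:regular} (achievability)}\label{app:regach}
The map in part 2) of Lemma~\ref{lem:structure} is the derivative of $\bI$ at $P^*$. Let $\mathsf H$ be a linear right inverse of it, and put $P_z=P^*+\mathsf Hz$ for $z\in\eta^\perp$. Choose $\delta>0$ such that, for $\|z\|\le\delta$, we have $P_z\ge P^*/2$ and
\begin{equation}\label{eq:local}
\bI(P_z)=C\mathbf 1+z+O(\|z\|^2),\qquad
v(z):=\operatorname{Var}_{P_z\times W}\ip{\eta}{\bi_{P_z}}=V+O(\|z\|)\ge V/2.
\end{equation}
Here $v(0)=V$ because $\ip{\eta}{\bD(x)}$ is constant.

\paragraph*{The balancing rule}
Use the blocks of Appendix~\ref{app:mart}. The inputs in block $j$ are i.i.d. with law $P_{z_j}$, where $z_1=0$. Let $\zeta_j$ be the sum of $\bi_{P_{z_j}}(X_i,Y_i)-\bI(P_{z_j})$ over block $j$. Starting from $N_0=0$ and $e_0=0$, put
\[
N_j=N_{j-1}+\ip{\eta}{\zeta_j},\qquad e_j=e_{j-1}+n_jz_j+\zeta_j-\ip{\eta}{\zeta_j}\mathbf 1\ \in\eta^\perp.
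\]
Fix a lattice $\mathbb L$ that spans $\eta^\perp$, and let $w_j\in\mathbb L$ be nearest to $e_j/\sqrt{n_j}$. The rule sets
\[
z_{j+1}=-\sqrt{n_j}\,w_j/n_{j+1}
\]
if this vector has norm at most $\delta$; we then say that it \emph{corrects} block $j$. Otherwise $z_{j+1}=0$. By \eqref{eq:local}, the vector of information densities accumulated by time $t_j$ is
\begin{equation}\label{eq:acc}
(t_jC+N_j)\mathbf 1+e_j+O\Bigl(\sum_{l\le j}n_l\|z_l\|^2\Bigr).
\end{equation}

By Lemma~\ref{lem:chi}, the event $\cG=\{\sum_j\|\zeta_j\|^2/n_j\le c\log n\}$ has probability at least $1-1/n$. We claim that on $\cG$,
\begin{equation}\label{eq:stable}
\sum_jn_j\|z_j\|^2\le c\log n,\qquad\|e_j\|\le c\sqrt{n_j\log n}+c\log n\quad\text{for all }j.
\end{equation}
If $j=1$ or block $j-1$ was corrected, then $\|e_{j-1}+n_jz_j\|\le c\sqrt{n_j}$, and so
\begin{equation}\label{eq:step}
\|w_j\|+\|e_j\|/\sqrt{n_j}\le c\bigl(1+\|\zeta_j\|/\sqrt{n_j}\bigr)\le c\sqrt{\log n}.
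\end{equation}
Call block $j$ \emph{long} if $n_j\ge c_1\log n$. For a large constant $c_1$, \eqref{eq:step} implies that a long block $j$ is corrected too. By induction, \eqref{eq:step} holds for all long blocks. Since $n_{j+1}\|z_{j+1}\|^2\le3\|w_j\|^2$, their corrections contribute at most $c\sum_j(1+\|\zeta_j\|^2/n_j)\le c\log n$ to the sum in \eqref{eq:stable}. The last long block has length at most $3c_1\log n$, and the blocks after it have total length at most $2c_1\log n$. They change the sum and $e_j$ by $O(\log n)$. This proves \eqref{eq:stable}.

The bound on the sum has two consequences. First, $(z_j)$ is determined by the lattice points $n_{j+1}z_{j+1}/\sqrt{n_j}$, whose squared norms add up to at most $c\log n$. So the number of sequences $(z_j)$ that occur on $\cG$ is at most
\begin{equation}\label{eq:count}
n^c\Bigl(\sum_{w\in\mathbb L}e^{-\|w\|^2}\Bigr)^L=n^{O(1)}.
\end{equation}
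Second, apply Lemma~\ref{lem:clt} to the $n$ increments of $-N_L$, with $h_i=\sqrt{V/v(z_j)}$ in block $j$. By \eqref{eq:local} and \eqref{eq:stable}, $\Gamma\le c\log n$ on $\cG$. Hence, uniformly in $y$,
\begin{equation}\label{eq:lowertail}
\PP[N_L\le y]\le\Phi\bigl(y/\sqrt{nV}\bigr)+c\,n^{-1/2}\log n.
\end{equation}

\paragraph*{Giving up one user}
By irredundancy, there are $\kappa>0$ and distributions $P^{(k)}$ with $I_{k'}(P^{(k)})\ge C+4\kappa$ for all $k'\ne k$. Let
\[
a=-\sqrt{nV}Q^{-1}(K\epsilon)-c_2\log n,\qquad\tau=\inf\{j\in\{1,\dots,L\}:N_j<a-\kappa m_j\}.
\]
Our input rule follows the balancing rule up to time $t_\tau$, or to the end if $\tau=\infty$. If $\tau<\infty$, it picks $k_0\in\cK$ uniformly and draws the remaining $m_\tau$ inputs i.i.d. from $P^{(k_0)}$. For the analysis, we also continue the balancing rule to time $n$ with independent randomness, so that $N_L$ and $\cG$ remain defined.

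On $\cG$, the Cauchy--Schwarz inequality gives $|N_L-N_j|\le c\sqrt{m_j\log n}\le\kappa m_j+c\log n$. Thus $\tau<\infty$ implies $N_L<a+c\log n$ on $\cG$, with $c$ independent of $c_2$. By \eqref{eq:lowertail}, a large constant $c_2$ ensures that
\begin{equation}\label{eq:tau}
\PP[\tau<\infty]\le K\epsilon-n^{-1/2}.
\end{equation}

If $\tau=\infty$, then $N_L\ge a$. By \eqref{eq:acc} and \eqref{eq:stable}, on $\cG$ every user then has
\begin{equation}\label{eq:goal}
\jmath_k\ge nC+a-c\log n.
\end{equation}
If $\tau=j$, then $N_{j-1}\ge a-\kappa m_{j-1}\ge a-\kappa(2m_j+1)$; for $j=1$ this holds because $n$ is large. On $\cG$ we also have $|N_j-N_{j-1}|+\|e_j\|\le\kappa m_j+c\log n$. So every user has accumulated at least $t_jC+a-3\kappa m_j-c\log n$ by time $t_j$. By Hoeffding's inequality, outside an event of probability $O(1/n)$, the last segment adds at least $m_j(C+3\kappa)-c\log n$ for every $k\ne k_0$. Hence \eqref{eq:goal} holds for these users.

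Let $\cB$ be the set of schedules that occur on $\cG$. A schedule is determined by $(z_j)$, $\tau$, and $k_0$, so $\log|\cB|=O(\log n)$ by \eqref{eq:count}. By \eqref{eq:tau}, for each $k$ the probability that $\pi\notin\cB$ or \eqref{eq:goal} fails is at most $\epsilon-1/(K\sqrt n)+c/n$. Theorem~\ref{thm:ach} gives an $(n,M,\epsilon)$ code with $\log M\ge nC+a-c\log n$. Thus $\rho_n\ge-c\log n$.

\section{Proof of Theorem~\ref{thm:example}}\label{app:example}
\paragraph*{The channel is in the class}
The divergences of $(W_1(\cdot|x),W_2(\cdot|x))$ from the uniform distributions are
\[
(\log\tfrac32,\log6)\ \text{for }\mathsf a_1,\dots,\mathsf a_4,\qquad(\log3,\log3)\ \text{for }\mathsf a_5,\qquad(\log8,\log\tfrac98)\ \text{for }\mathsf b_j.
\]
Each pair sums to $\log9$. So $I_1(P)+I_2(P)\le\log9$, with equality exactly when both outputs are uniform.

Let $P^{\mathsf b}$ be uniform on the letters $\mathsf b_j$. Let $P_\theta$ give mass $(2/3+\theta)/4$ to each of $\mathsf a_1,\dots,\mathsf a_4$ and mass $1/3-\theta$ to $\mathsf a_5$. With $H_{\rm b}$ the binary entropy,
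\begin{equation}\label{eq:theta}
I_1(P_\theta)=H_{\rm b}(2/3+\theta),\qquad I_2(P_\theta)=I_1(P_\theta)+(2/3+\theta)\log4.
\end{equation}
At $\theta=0$ these sum to $\log9$, and their derivatives are $-\log2$ and $\log2$.

Both $P_0$ and $P^{\mathsf b}$ give uniform outputs. Conversely, a uniform first coordinate of $Y_2$ forces the masses of the $\mathsf a_i$ to be proportional to $P_0$. A uniform $Y_1$ then forces equal masses on the $\mathsf b_j$, because the matrix of the $12$-ary symmetric channel is invertible. Exactly one mixture $pP^{\mathsf b}+(1-p)P_0$ has $I_1=I_2$, namely the one with
\begin{equation}\label{eq:p}
p\log(64/9)=(1-p)\tfrac23\log4.
\end{equation}
This mixture is therefore the unique CAID. It has full support, and $C=\log3$ and $\eta=(\frac12,\frac12)$. Both individual capacities exceed $C$, since $I_1(P^{\mathsf b})>C$ and $I_2(P_0)>C$. The letters $\mathsf b_j$ have positive information variance for both users. Finally, $\nu(\mathsf a_i)=0$, and so $\nu(\mathsf b_j)=V/p$.

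\paragraph*{Two ways to finish}
Let $n_0=\lfloor pn\rfloor$ and $u=\lfloor\beta n^{2/3}\rfloor$, with $\beta\in(0,1]$ chosen below. The rule first sends $t\in\{n_0,n_0+u\}$ letters i.i.d. from $P^{\mathsf b}$. Let $A_{k,t}$ be the resulting information densities. Then $N_t=(A_{1,t}+A_{2,t})/2-tC$ is a centered random walk with step variance $V/p$. Outside an event of probability $O(1/n)$, each $A_{k,t}$ is within $c\sqrt{n\log n}$ of its mean for both values of $t$. We count that event as an error and let the rule finish arbitrarily on it.

The remaining $n-t$ letters are drawn from the type class nearest to some $P_\theta$. Their single-letter information densities are determined by the inputs, and sum to $(n-t)I_k(P_\theta)+O(1)$.

To \emph{balance}, the rule chooses $\theta$ by
\[
(n-t)(2/3+\theta)\log4=A_{1,t}-A_{2,t}.
\]
By \eqref{eq:p}, $|\theta|\le c(t-n_0+\sqrt{n\log n})/n$. By \eqref{eq:theta}, both users then have
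\begin{equation}\label{eq:balance}
\jmath_k\ge nC+N_t-c_3(t-n_0)^2/n-c\log n,
\end{equation}
where $c_3$ does not depend on $\beta$. Choose $\beta$ with $c_3\beta^{3/2}\le1$, so that $c_3u^2/n\le\sqrt u$.

To \emph{give up a user}, the rule chooses $\theta=\pm\theta_0$ with a uniform random sign, where $\theta_0>0$ is a small constant. The choice $\theta=0$ would give both users $nC+o(n)$. The two derivatives in \eqref{eq:theta} have opposite signs, so the favored user has $\jmath_k\ge nC+cn$.

\paragraph*{The input rule}
Let $a=-\sqrt{nV}Q^{-1}(2\epsilon)+\gamma n^{1/3}$ with $\gamma\in(0,1]$. If $N_{n_0}\ge a$, the rule balances at time $n_0$. Otherwise it continues to time $n_0+u$. There it balances if $N_{n_0+u}\ge a+\sqrt u$, and gives up a user if not. By \eqref{eq:balance}, every user that is not given up has $\jmath_k\ge nC+a-c\log n$.

By independence of increments, the probability of giving up a user is at most
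\[
\PP[N_{n_0}<a]-\PP[a-\sqrt u\le N_{n_0}<a]\ \PP[N_u\ge2\sqrt u].
\]
By the Berry--Esseen theorem, the first term is at most $2\epsilon+c\gamma n^{-1/6}+O(n^{-1/2})$, and the product is at least $c_4n^{-1/6}$. Here $c$ and $c_4>0$ do not depend on $\gamma$. For a small enough $\gamma$, each user is therefore given up with probability at most $\epsilon-c_4n^{-1/6}/4$. The rule has polynomially many schedules, so Theorem~\ref{thm:ach} gives $\rho_n\ge\gamma n^{1/3}-c\log n$.

\end{document}
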